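\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathfrak C}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal error terms in conjugacy classes]
{Optimal error terms for orbit counting in conjugacy classes for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the elements of a conjugacy class in the fundamental group of a finite metric graph, or in a finite extension of it, that move a base point of the universal covering tree by at most $T$. We determine the order of magnitude of the error term for every choice of edge lengths. If the lengths span a rational vector space of dimension $d$, the relative error is never $o(T^{-(d-1)/2})$, and $(d-1)/2$ is the correct exponent for almost all lengths and for algebraic lengths. We also obtain a necessary and sufficient condition for each polynomial rate, an explicit formula for the error and an asymptotic for its mean square.
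\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected graph with all degrees at least $3$, each of whose edges $e$ carries a length $l(e)>0$. Its universal cover is a metric tree $(\TT,d_\TT)$, on which the fundamental group $F$ acts freely by isometries. We write $h>0$ for the volume entropy of $\TT$, that is, the exponential growth rate of the total length of a ball. Let $\Gamma$ be a group of isometries of $\TT$ containing $F$ with finite index, the main example being $\Gamma=F$. Fix a point $o\in\TT$ and put $L(x)=d_\TT(o,xo)$. For a non-trivial conjugacy class $\CC$ in $\Gamma$, set
\[
N_\CC(T)=\#\{x\in\CC : L(x)\le T\}.
\]

For $\Gamma=F$, Kenison and Sharp \cite{KS} proved that $N_\CC(T)\sim Ce^{hT/2}$ when the lengths of closed geodesics generate a dense subgroup of $\R$. If two closed geodesics have a Diophantine length ratio, they bounded the relative error by $O(T^{-\delta})$, for some unspecified $\delta>0$. Our aim is to find the true size of this error, with no hypothesis on the lengths.

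Choose edge lengths $l_1,\dots,l_d$ that form a basis of the rational vector space spanned by all the edge lengths. The density hypothesis above is equivalent to $d\ge2$ (Remark \ref{rem:lattice}). Let $\|\cdot\|$ denote Euclidean distance to $\Z^{d-1}$, and define
\[
\alpha=\Bigl(\frac{l_2}{l_1},\dots,\frac{l_d}{l_1}\Bigr),
\qquad
\Phi(T)=\max_{q\in\Z,\ q\ge1}\ \frac1q\,e^{-T\|q\alpha\|^2}.
\]
For $d=1$ this means $\Phi\equiv1$. Our main theorem says that $\Phi$ controls the error from above and from below.

\begin{theorem}\label{thm:main}
Let $\CC$ be a non-trivial conjugacy class in $\Gamma$. There are constants $C>0$ and $K\ge1$ such that the function
\[
\EE_\CC(T)=e^{-hT/2}N_\CC(T)-C
\]
satisfies, for all $T\ge K$ and for both choices of sign,
\[
K^{-1}\Phi(KT)\ \le\ \sup_{T\le U\le T+K}\pm\,\EE_\CC(U)\ \le\ K\,\Phi(T/K).
\]
\end{theorem}

Recall that $\alpha$ is \emph{badly approximable} if $\inf_{q\ge1} q^{1/(d-1)}\|q\alpha\|>0$.

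\begin{corollary}\label{cor:main}
The ratio $N_\CC(T)/e^{hT/2}$ converges if and only if $d\ge2$. In that case the following hold.
\begin{enumerate}
\item For $\delta>0$, we have $\EE_\CC(T)=O(T^{-\delta})$ if and only if
\[
\inf_{q\ge1}q^{1/(2\delta)}\|q\alpha\|>0.
\]
\item The error $\EE_\CC(T)$ is never $o(T^{-(d-1)/2})$. It is $O(T^{-(d-1)/2})$ if and only if $\alpha$ is badly approximable.
\item If the ratios of the edge lengths are algebraic, then $\EE_\CC(T)=O(T^{-\delta})$ for every $\delta<(d-1)/2$.
\item If $G$ has $m$ edges then, for Lebesgue almost every choice of lengths, the estimate $\EE_\CC(T)=O(T^{-(m-1)/2}(\log T)^b)$ holds if and only if $b>1$.
\end{enumerate}
\end{corollary}

For example, a bouquet of two loops of lengths $1$ and $\sqrt2$ has a relative error of exact order $T^{-1/2}$. For three loops of lengths $1$, $2^{1/3}$ and $2^{2/3}$ the order is $T^{-1}$.

At the price of a less explicit comparison function, we can also remove the rescaling of $T$ from Theorem \ref{thm:main} (see Theorem \ref{thm:exact}). In addition, we expand the error in an oscillating series with exponentially small remainder (Theorem \ref{thm:explicit}) and find an asymptotic for its mean square (Theorem \ref{thm:mean}).

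Counting in a conjugacy class goes back to Huber \cite{Hu}, who treated co-compact Fuchsian groups. Parkkonen and Paulin \cite{PP} studied negatively curved manifolds, and Douma \cite{Do} studied regular trees with unit edge lengths. Broise-Alamichel, Parkkonen and Paulin \cite[Theorem 13.1]{BPP} established the leading asymptotic for a large class of discrete groups acting on trees. Recently Baumgartner and Pollicott \cite{BP} proved it, without a rate, for convex cocompact actions on $\mathrm{CAT}(-1)$ spaces with mixing geodesic flow. Our results concern trees only, but they cover every non-elementary convex cocompact action on a locally finite metric tree (Remark \ref{rem:general}).

On the analytic side, the closest work is that of Lapidus and van Frankenhuysen \cite{LvF} on periodic orbits of self-similar flows. They locate the poles of a generating function by simultaneous approximation, and deduce an explicit formula and upper bounds for the error. Related analyses appear in \cite{DI,FRV}. Diophantine properties are also known to govern the error in the central limit theorem for finitely supported laws, see Bobkov \cite{Bo} and Dolgopyat and Fernando \cite{DF}. We know of no earlier determination of the optimal exponent in the present problem, even for a single graph with $d\ge2$.

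Like Kenison and Sharp, we express a generating function in terms of weighted matrices. We replace their use of Dolgopyat's estimates by a description of all the poles near the critical line, which we index by the points of a lattice lying close to a line. The upper bound then comes from a smoothing argument of Erd\H os--Tur\'an type, in which a packing estimate avoids any logarithmic loss. For the lower bound we show that a lacunary set of poles carries a fixed proportion of the upper bound. We detect these poles with a Riesz product, as in the classical proof of Sidon's theorem \cite{Zy}.

Section 2 reduces the problem to counting paths and collects the results we quote. Section 3 introduces the matrices. In Section 4 we locate the poles and prove the explicit formula. Section 5 gives the exact order of the error, and in Section 6 we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

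\section{Preliminaries}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implied constants may depend on the metric graph, $\Gamma$, $o$, $\CC$ and the chosen basis.

Let $V$, $E$ and $E^o$ be the sets of vertices, edges and oriented edges of $G$, and let $m=\#E$. An oriented edge $e$ runs from $e^-$ to $e^+$ and has reverse $\bar e$. We write $e\to e'$ if $e^+=(e')^-$ and $e'\ne\bar e$. By a \emph{path} we mean a non-backtracking path $e_0\to\dots\to e_n$. It is a \emph{closed geodesic} if also $e_n\to e_0$. A vector $z\in\C^E$ is regarded as a function on $E^o$ with $z(\bar e)=z(e)$, and $z(p)$ is its sum along the path $p$. In particular, the lengths form a vector $l\in\R^E$. The Euclidean norm on $\R^E$ is denoted by $|\cdot|$.

The first lemma is a form of Huber's interpretation of a conjugacy class as a set of perpendiculars (cf.\ \cite{BPP,PP}).

\begin{lemma}\label{lem:paths}
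There are triples $(e_j,e_j',b_j)\in E^o\times E^o\times\R$, where $1\le j\le J$ and $J\ge1$, with the following property. Apart from finitely many terms in each list, the numbers $L(x)/2$, for $x\in\CC$, agree with multiplicity with the numbers
\[
b_j+l(p)-l(e_j),
\]
where $1\le j\le J$ and $p$ runs over the paths with first edge $e_j$ and last edge $e_j'$.
\end{lemma}

\begin{proof}
The class $\CC$ is a finite disjoint union of sets $\{f^{-1}gf:f\in F\}$, so it suffices to treat one of them. Let $\lambda=\min_y d_\TT(y,gy)$ and let $D$ be the set where the minimum is attained. Then $D$ is the axis or the fixed set of $g$, so it is a proper subtree or the midpoint of an edge. Moreover $d_\TT(y,gy)=\lambda+2d_\TT(y,D)$ for all $y$ (see \cite[I.6]{Se}). Hence
\[
L(f^{-1}gf)/2=\lambda/2+d_\TT(fo,D).
\]
Let $Z$ be the centraliser of $g$ in $F$. The elements $f^{-1}gf$ correspond to the cosets $Zf$, and so to the $Z$-orbits in $Fo$.

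The action of $Z$ on $D$ is cocompact. To see this, take a compact set $Y$ with $FY=\TT$. If $fY$ meets $D$, then $f^{-1}gf$ moves a point of $Y$ by $\lambda$. Only finitely many elements of $\Gamma$ do so, and therefore $f$ lies in one of finitely many cosets of $Z$.

Discard the finitely many $Z$-orbits in $Fo$ within distance $2\max_e l(e)$ of $D$. For any other $y\in Fo$, extend the shortest segment from $D$ to $y$ to the smallest edge path containing it. Its first edge $\tilde e$ meets $D$ in a single point, which is not $\tilde e^+$. Such edges form a finite, non-zero number of free $Z$-orbits, and we fix a representative of each. The last edge projects to an edge $e'\in E^o$ that contains the image of $o$ in its interior or as its terminal vertex.

Conversely, a sufficiently long path $p$ in $G$ from the image of $\tilde e$ to such an $e'$ has a unique lift starting with $\tilde e$, and this lift determines $y$. The difference $d_\TT(y,D)-l(p)$ depends only on $(\tilde e,e')$. These pairs supply the required triples.
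\end{proof}

\begin{remark}\label{rem:general}
Let a finitely generated group act properly and non-elementarily on a locally finite metric tree, with any base point $o$. The group is virtually free and acts cocompactly on its minimal invariant subtree $\TT$ (see \cite{Se}). Once vertices of degree $2$ are erased, its image $\Gamma$ in the isometry group of $\TT$ is of the kind considered above. The kernel is finite, so an infinite conjugacy class maps onto a non-trivial one with fibres of constant finite size. Finally, if $o'$ is the projection of $o$ to $\TT$, then $d(o,xo)=d(o',xo')+2d(o,o')$ for all but finitely many $x$. Thus Theorem \ref{thm:main} holds for every infinite conjugacy class of such a group, with $\alpha$ formed from the edge lengths of $\TT$.
\end{remark}

We shall use the following classical results, all of which can be found in \cite{Sch}.

\begin{theorem}\label{thm:dioph}
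Let $n\ge1$ and $\alpha\in\R^n$.
\begin{enumerate}
\item \textup{(Dirichlet)} For each integer $Q\ge1$ there is an integer $1\le q\le Q^n$ such that every coordinate of $q\alpha$ is within $1/Q$ of an integer.
\item \textup{(Khintchine)} Let $\psi>0$ be decreasing. The set of $\alpha$ for which $\|q\alpha\|^n<\psi(q)$ infinitely often is null if $\sum\psi(q)<\infty$, and has full measure otherwise.
\item \textup{(Schmidt)} If $1,\alpha_1,\dots,\alpha_n$ are algebraic and linearly independent over $\mathbb Q$, then $\inf_q q^\nu\|q\alpha\|>0$ for every $\nu>1/n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Montgomery--Vaughan \cite{MV}]\label{thm:MV}
If the real numbers $\tau_k$ are at mutual distance at least $\kappa>0$ and $\sum|x_k|^2<\infty$, then
\[
\int_0^W\Bigl|\sum_k x_ke^{i\tau_kv}\Bigr|^2dv=\bigl(W+O(1/\kappa)\bigr)\sum_k|x_k|^2 .
\]
\end{theorem}

For a compactly supported function $\phi$, put $\tilde\phi(w)=\int\phi(v)e^{wv}\,dv$. We need a version of the Plancherel--P\'olya inequality.

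\begin{lemma}\label{lem:PP}
Let $Q_n=\{w\in\C:|\Re w|\le1,\ n\le\Im w\le n+1\}$. For $\phi\in L^2[0,1]$ we have $\sum_{n\in\Z}\sup_{Q_n}|\tilde\phi|^2\ll\|\phi\|_2^2$.
\end{lemma}

\begin{proof}
The value $|\tilde\phi(w)|^2$ is at most the mean of $|\tilde\phi|^2$ over the unit disc centred at $w$. So the sum is $\ll\int_{-2}^2\int_\R|\tilde\phi(x+iy)|^2\,dy\,dx$, and Plancherel's theorem applies to the inner integral.
\end{proof}

\section{Edge Lengths, Matrices and Spectra}

It will be important to let the edge lengths vary independently. For $z\in\C^E$, define a matrix indexed by $E^o$, and a determinant, by
\[
B(z)(e,e')=\begin{cases}e^{-z(e')}&\text{if }e\to e',\\0&\text{otherwise,}\end{cases}
\qquad\Delta(z)=\det(I-B(z)).
\]

For real $z$ this matrix is irreducible. Indeed, giving each transition through a vertex $v$ the weight $1/(\deg v-1)$ produces a doubly stochastic matrix, so $e\to e'$ implies that $e$ and $e'$ communicate. As $\deg v\ge3$, any two edges ending at $v$ have a common successor, and every edge leaving $v$ has a predecessor. Thus all oriented edges at $v$ communicate, and $G$ is connected.

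By the Perron--Frobenius Theorem, for real $s$ the spectral radius $\beta(s)$ of $B(sl)$ is a simple eigenvalue. It has positive left and right eigenvectors $\mathsf u$ and $\mathsf v$, which we scale so that $\mathsf u\cdot\mathsf v=1$. It is analytic in $s$, and
\[
\beta'(s)=-\beta(s)\sum_e\mathsf u(e)l(e)\mathsf v(e)<0.
\]
The sum of $e^{-sl(p)}$ over all paths converges exactly when $\beta(s)<1$, so $\beta(h)=1$. From now on $\mathsf u$ and $\mathsf v$ are the eigenvectors at $s=h$. We conclude that $\Delta(sl)$ has a simple zero at $s=h$ and that
\begin{equation}\label{eq:posres}
\operatorname*{Res}_{s=h}\,(I-B(sl))^{-1}(e,e')=\frac{\mathsf v(e)\mathsf u(e')}{|\beta'(h)|}>0 .
\end{equation}
If $s>h$ and $\vartheta\in\R^E$, then $B(sl+i\vartheta)$ has spectral radius at most $\beta(s)<1$, and so $\Delta(sl+i\vartheta)\ne0$.

Let $\Lambda$ be the set of $k\in\R^E$ for which there is a function $\chi:V\to\{\pm1\}$ with $e^{ik(e)}=\chi(e^-)\chi(e^+)$ for all $e$. This is a lattice, and
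\[
2\pi\Z^E\subset\Lambda\subset\pi\Z^E .
\]
For $k\in\Lambda$, the diagonal matrix with entries $\chi(e^+)$ conjugates $B(z+ik)$ to $B(z)$. Hence $\Delta(z+ik)=\Delta(z)$. The next lemma is a quantitative form of Wielandt's Theorem.

\begin{lemma}\label{lem:wielandt}
Suppose that $0\le\sigma\le1$, $\vartheta\in\R^E$ and $\Delta((h-\sigma)l+i\vartheta)=0$. Then $\dist(\vartheta,\Lambda)^2\ll\sigma$.
\end{lemma}

\begin{proof}
Since $\dist(\cdot,\Lambda)$ is bounded, we may assume that $\sigma$ is small. The matrix $P(e,e')=B(hl)(e,e')\mathsf v(e')/\mathsf v(e)$ is stochastic, with stationary vector $\mathsf p(e)=\mathsf u(e)\mathsf v(e)$. By hypothesis there is a function $f:E^o\to\C$ with $\max|f|=1$ and
\[
f(e)=\sum_{e'}P(e,e')g(e'),\qquad\text{where } g(e')=e^{\sigma l(e')-i\vartheta(e')}f(e').
\]
Expanding the square and using stationarity gives
\[
\sum_{e,e'}\mathsf p(e)P(e,e')|g(e')-f(e)|^2
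=\sum_e\mathsf p(e)\bigl(e^{2\sigma l(e)}-1\bigr)|f(e)|^2\ll\sigma .
\]
So $e^{-i\vartheta(e')}f(e')=f(e)+O(\sqrt\sigma)$ whenever $e\to e'$. Edges with the same terminal vertex have a common successor, so there is $\chi_1:V\to\C$ with $f(e)=\chi_1(e^+)+O(\sqrt\sigma)$. It satisfies
\begin{equation}\label{eq:cob}
e^{-i\vartheta(e)}\chi_1(e^+)=\chi_1(e^-)+O(\sqrt\sigma)\qquad(e\in E^o).
\end{equation}
By connectedness, $|\chi_1|=1+O(\sqrt\sigma)$ everywhere. Applying \eqref{eq:cob} to both $e$ and $\bar e$ gives $e^{i\vartheta(e)}=\pm1+O(\sqrt\sigma)$. After multiplying $f$ by a constant of modulus one, we therefore have $\chi_1=\chi+O(\sqrt\sigma)$ for some $\chi:V\to\{\pm1\}$. Then $e^{i\vartheta(e)}=\chi(e^-)\chi(e^+)+O(\sqrt\sigma)$ for all $e$, which is the assertion.
\end{proof}

\begin{remark}\label{rem:lattice}
Suppose that all closed geodesics have length in $a\Z$, where $a>0$. The powers of $B(hl+2\pi il/a)$ then have the same traces as those of $B(hl)$, so $\Delta(hl+2\pi il/a)=0$. The lemma gives $2\pi l/a\in\pi\Z^E$, whence $d=1$. Conversely, if $d=1$ then the lengths of closed geodesics clearly lie in a discrete subgroup of $\R$.
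\end{remark}

\section{A Generating Function and its Poles}

We rescale so that the critical line is $\Re s=h$. Put
\[
M(u)=N_\CC(2u),\qquad
\eta(s)=\sum_{x\in\CC}e^{-sL(x)/2}=s\int_0^\infty M(u)e^{-su}\,du .
\]
By Lemma \ref{lem:paths} and Cramer's rule, the series converges for $\Re s>h$ and
\begin{equation}\label{eq:eta}
\begin{split}
\eta(s)&=\eta_0(s)+\sum_{j=1}^Je^{-sb_j}(I-B(sl))^{-1}(e_j,e_j')\\
&=\eta_0(s)+\sum_{j=1}^Je^{-sb_j}\frac{\Delta_j(sl)}{\Delta(sl)} .
\end{split}
\end{equation}
Here $\eta_0$ is a finite sum of exponentials, and the cofactors $\Delta_j(z)$ are polynomials in the $e^{-z(e)}$. In particular $\eta$ is meromorphic on $\C$.

Decompose each $k\in\Lambda$ as
\[
k=t_kl+\theta_k,\qquad t_k\in\R,\quad\theta_k\perp l,
\]
and put $\kappa=1/(2|l|)$. The poles near the critical line come from the lattice points with $\theta_k$ small.

\begin{proposition}\label{prop:poles}
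There are positive constants $\epsilon,\epsilon_1,\epsilon_2,c_1,c_2,n_0$ and points $\rho_k=h-\sigma_k+i\tau_k$, indexed by $\Lambda_0=\{k\in\Lambda:|\theta_k|<\epsilon_1\}$, with the following properties.
\begin{enumerate}
\item We have $\rho_0=h$, $\rho_{-k}=\overline{\rho_k}$ and $|\tau_k-t_k|\le\kappa/4$. If $k\ne k'$, then $|t_k-t_{k'}|\ge2\kappa$ and $|\tau_k-\tau_{k'}|\ge\kappa$.
\item We have $c_1|\theta_k|^2\le\sigma_k\le c_2|\theta_k|^2$ and $\sigma_k\le1$.
\item In the strip $|\Re s-h|\le4\epsilon$ we have $|\eta(s)|\ll1+\dist(s,\{\rho_k\})^{-1}$.
\item The function $\eta$ has at most a simple pole at each $\rho_k$. The residues $r_k$ are bounded, $r_{-k}=\overline{r_k}$ and $r_0>0$.
\item If $k\in\Lambda$ and $|\theta_k|<\epsilon_2$, then there is an integer $1\le n\le n_0$ with $nk\in\Lambda_0$ and $|r_{nk}|\ge r_0/4$.
\end{enumerate}
We may assume that $\epsilon\le\min\{\kappa,h,1\}/16$ and $\epsilon_2\le\epsilon_1\le\min_el(e)/|l|$.
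\end{proposition}

\begin{proof}
Choose $0<\epsilon_0\le\min\{\kappa,h,1\}/2$ so that $w=0$ is the only zero of $\Delta((h+w)l)$ with $|w|\le\epsilon_0$. This zero is simple. By Rouch\'e's theorem and the implicit function theorem, for small $\epsilon_1\le\min_el(e)/|l|$ we can write
\[
\Delta((h+w)l-i\theta)=(w-\zeta(\theta))\,\Xi(w,\theta)
\qquad(|w|\le\epsilon_0,\ \theta\perp l,\ |\theta|\le\epsilon_1).
\]
Here $\Xi$ is continuous and nowhere zero, and $\zeta$ is real analytic with $\zeta(0)=0$ and $|\zeta|\le\epsilon_0/2$. By uniqueness of the zero, $\zeta(-\theta)=\overline{\zeta(\theta)}$. For $k\in\Lambda_0$, set $\rho_k=h+it_k+\zeta(\theta_k)$. If $s=h+it_k+w$ then $sl=(h+w)l-i\theta_k+ik$, so
\begin{equation}\label{eq:local}
\Delta(sl)=(s-\rho_k)\,\Xi(w,\theta_k)\qquad(|w|\le\epsilon_0).
\end{equation}

For distinct $k,k'\in\Lambda_0$ we have $\pi\le|k-k'|\le|t_k-t_{k'}|\,|l|+2$. This gives $|t_k-t_{k'}|\ge2\kappa$, and (1) follows.

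We know that $\Re\zeta\le0$. Thus the smooth function $\Re\zeta$ has a maximum at $0$, which gives the upper bound in (2). The vector $\vartheta=(\Im\zeta(\theta))\,l-\theta$ has norm at most $9/8<\pi/2$, so $\dist(\vartheta,\Lambda)=|\vartheta|\ge|\theta|$. The lower bound in (2) now follows from Lemma \ref{lem:wielandt}.

Let $\epsilon'=\min\{\epsilon_1,\epsilon_0|l|/2\}$. By Lemma \ref{lem:wielandt} with $\sigma=0$ and compactness of $\R^E/\Lambda$, there is $0<\epsilon\le\epsilon_0/8$ such that $|\Delta(sl)|\gg1$ whenever $|\Re s-h|\le4\epsilon$ and $\dist((\Im s)l,\Lambda)\ge\epsilon'$. At any other point of the strip, $|(\Im s)l-k|<\epsilon'$ for some $k\in\Lambda$. Then $k\in\Lambda_0$ and $|s-h-it_k|\le\epsilon_0$, so $|\Delta(sl)|\asymp|s-\rho_k|$ by \eqref{eq:local}. The other factors in \eqref{eq:eta} are bounded on vertical strips, and (3) follows. We also obtain
\[
r_k=\sum_je^{-\rho_kb_j}\,\frac{\Delta_j(\rho_kl)}{\Xi(\zeta(\theta_k),\theta_k)},
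\]
which together with \eqref{eq:posres} proves (4).

The functions $\Delta_j$ are $2\pi i\Z^E$-periodic. So for $k\in\Lambda_0\cap2\pi\Z^E$ the last formula reads
\[
r_k=\sum_je^{-it_kb_j}\omega_j(\theta_k),
\]
where the $\omega_j$ are continuous and independent of $k$. By \eqref{eq:posres}, $\omega_j(0)>0$, and $\sum_j\omega_j(0)=r_0$. Dirichlet's theorem gives $n_0$, depending only on $J$, such that for every $t\in\R$ there is an even integer $2\le n\le n_0$ with $\cos(ntb_j)\ge1/2$ for all $j$. Apply this with $t=t_k$, where $k\in\Lambda$ and $|\theta_k|<\epsilon_2$. If $\epsilon_2$ is small enough, then $nk\in\Lambda_0\cap2\pi\Z^E$ and
\[
\Re r_{nk}\ge\frac{r_0}2-\sum_j|\omega_j(n\theta_k)-\omega_j(0)|\ge\frac{r_0}4 .\qedhere
\]
\end{proof}

The constant in Theorem \ref{thm:main} is $C=r_0/h$. We set $\Lambda_*=\Lambda_0\setminus\{0\}$ and
\[
\EE(u)=e^{-hu}M(u)-C=\EE_\CC(2u),\qquad
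a_k(u)=\frac{r_k}{\rho_k}e^{(\rho_k-h)u}\quad(k\in\Lambda_*).
\]
Note that $|\rho_k|\asymp|\tau_k|\asymp|t_k|\ge2\kappa$ on $\Lambda_*$, and that $\sum_{\Lambda_*}|\rho_k|^{-2}<\infty$.

\begin{theorem}\label{thm:explicit}
For $T\ge0$, the series $\sum_{k\in\Lambda_*}a_k$ converges in $L^2[T,T+1]$, and
\[
\Bigl\|\,\EE-\sum_{k\in\Lambda_*}a_k\Bigr\|_{L^2[T,T+1]}\ll e^{-\epsilon T}.
\]
\end{theorem}

\begin{proof}
Each $Q_n$ contains boundedly many of the points $\rho_k-h$. So Lemma \ref{lem:PP} gives $\sum_k|\tilde\phi(\rho_k-h)|^2\ll\|\phi\|_2^2$ for $\phi\in L^2[0,1]$. By duality,
\begin{equation}\label{eq:bessel}
\Bigl\|\sum_kx_ke^{(\rho_k-h)v}\Bigr\|_{L^2[0,1]}^2\ll\sum_k|x_k|^2,
\end{equation}
and this proves convergence.

Let $\phi\in C_c^\infty(0,1)$. By Fourier inversion,
\[
\int e^{-h(T+v)}M(T+v)\phi(v)\,dv
=\frac1{2\pi i}\int_{\Re s=h+\epsilon}\frac{\eta(s)}s\,e^{(s-h)T}\,\tilde\phi(s-h)\,ds .
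\]
The discs of radius $\epsilon$ centred at the $\rho_k$ are disjoint. Take the line $\Re s=h-2\epsilon$ and, wherever it crosses one of these discs, replace the chord by the boundary arc on its left. The resulting contour lies in $h-4\epsilon\le\Re s\le h-2\epsilon$ and has bounded length in each horizontal band of height $1$. By Proposition \ref{prop:poles}(3), $\eta$ is bounded on it.

We move the integral to this contour, using horizontal segments that avoid the discs and the rapid decay of $\tilde\phi$. The poles crossed are the $\rho_k$ with $\sigma_k<3\epsilon$. The pole at $h$ contributes $C\int\phi$, and the others contribute $a_k(T)\tilde\phi(\rho_k-h)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:PP}, the new integral is
\[
\ll e^{-2\epsilon T}\sum_{n\in\Z}\frac{\sup_{Q_n}|\tilde\phi|}{1+|n|}\ll e^{-2\epsilon T}\|\phi\|_2 .
\]
In the same way, the terms $a_k(T)\tilde\phi(\rho_k-h)$ with $\sigma_k\ge3\epsilon$ sum to $O(e^{-3\epsilon T}\|\phi\|_2)$. Hence the integral of $(\EE-\sum a_k)(T+v)$ against $\phi(v)$ is $O(e^{-\epsilon T}\|\phi\|_2)$. Such $\phi$ are dense in $L^2[0,1]$, so the theorem follows.
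\end{proof}

Summing over unit intervals, we obtain, for any compactly supported $\phi\in L^2[0,\infty)$,
\begin{equation}\label{eq:test}
\int\EE(T+v)\phi(v)\,dv=\sum_{k\in\Lambda_*}a_k(T)\,\tilde\phi(\rho_k-h)+O\bigl(e^{-\epsilon T}\|\phi\|_2\bigr).
\end{equation}
The implied constant does not depend on the support of $\phi$.

\section{Error Terms}

In this section $T$ is large, and we abbreviate $a_k=a_k(T)$ and $y_k=T|\theta_k|^2$. Define
\[
H=\min\{|t_k|:k\in\Lambda\setminus\{0\},\ y_k\le1\},
\qquad
\Psi(T)=\frac1H+\sum_{k\in\Lambda_*,\ |t_k|<H}|a_k| .
\]
Proposition \ref{prop:poles}(1) and Minkowski's convex body theorem give $2\kappa\le H\ll T^{(m-1)/2}$. In particular $\Psi(T)\ge1/H\gg T^{-m}$. We will show that $\Psi$ is the exact order of the error.

\begin{theorem}\label{thm:exact}
There is $K_0>0$ such that, for all large $T$ and both choices of sign,
\[
\sup_{T\le u\le T+K_0}\pm\,\EE(u)\ \asymp\ \sup_{u\ge T}|\EE(u)|\ \asymp\ \Psi(T).
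\]
\end{theorem}

We begin with some estimates for the coefficients. Let $A=\max_{k\in\Lambda_*}|a_k|$. Parts (2) and (4) of Proposition \ref{prop:poles} give
\begin{equation}\label{eq:akupper}
|a_k|\ll|t_k|^{-1}e^{-c_1y_k}\qquad(k\in\Lambda_*).
\end{equation}
With $c_3=c_2n_0^2$, parts (2) and (5) give
\begin{equation}\label{eq:aklower}
A\gg|t_k|^{-1}e^{-c_3y_k}\qquad(k\in\Lambda\setminus\{0\},\ |\theta_k|<\epsilon_2).
\end{equation}
It follows that $1/H\ll A\ll\Psi(T)$.

\begin{lemma}\label{lem:packing}
For each fixed $c>0$, we have $\sum_{k\in\Lambda,\,|t_k|<H}e^{-cy_k}\ll1$. For integers $n\ge1$, we have
\[
\sum_{k\in\Lambda_*,\ nH\le|t_k|<(n+1)H}|a_k|\ll\frac1{nH}.
\]
\end{lemma}

\begin{proof}
If $k\ne k'$ and $|t_k-t_{k'}|<H$, then $y_{k-k'}>1$ by the definition of $H$. So, as $t_k$ ranges over a half-open interval of length $H$, the points $\sqrt T\theta_k\in l^\perp$ are at mutual distance greater than $1$. The sum of $e^{-c|x|^2}$ over such a set of points $x$ is bounded in terms of $c$ and $m$. This and \eqref{eq:akupper} give both assertions.
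\end{proof}

In particular $\Psi(T)\ll1$. Fix a smooth function $\phi_0\ge0$, supported in $[0,1]$, with integral $1$. For $\Re w\le0$ we have $|\tilde\phi_0(w)|\le1$ and $|\tilde\phi_0(w)|\ll|w|^{-2}$.

\begin{proposition}\label{prop:upper}
For all $u\ge T$ we have $|\EE(u)|\ll\Psi(T)$.
\end{proposition}

\begin{proof}
Let $\EE_H(u)=\int\EE(u+v)H\phi_0(Hv)\,dv$. For $u\ge T-1/H$ we have $|a_k(u)|\ll|a_k|$. So \eqref{eq:test} and Lemma \ref{lem:packing} give
\[
|\EE_H(u)|\ll\sum_{k\in\Lambda_*,\ |t_k|<H}|a_k|+\sum_{n\ge1}\frac1{n^3H}+H^{1/2}e^{-\epsilon T}\ll\Psi(T).
\]
Since $M$ is non-decreasing,
\[
e^{-h/H}\bigl(C+\EE_H(u-1/H)\bigr)\le C+\EE(u)\le e^{h/H}\bigl(C+\EE_H(u)\bigr).
\]
As $1/H\le\Psi(T)\ll1$, the result follows.
\end{proof}

For the lower bound we must exclude cancellation between the terms of $\Psi$. The key is that a lacunary set of poles accounts for a fixed proportion of the sum.

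\begin{lemma}\label{lem:lacunary}
For large $T$ there is a set $S\subset\Lambda_*$ such that:
\begin{enumerate}
\item $0<t_k\ll H$ and $y_k\ll\log T$ for all $k\in S$;
\item consecutive members of $\{\tau_k:k\in S\}$ have ratio at least $3$;
\item $\sum_{k\in S}|a_k|\gg\Psi(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k^*$ with $t_{k^*}>0$ and $|a_{k^*}|=A$. Since $A\gg1/H\gg T^{-m}$, it follows from \eqref{eq:akupper} that $\{k^*\}$ satisfies (1).

Call $k\in\Lambda_*$ \emph{exceptional} if $0<t_k<H$ and $At_k<e^{-c_1y_k/2}$. Any other $k\in\Lambda_*$ with $0<t_k<H$ has $|a_k|\ll Ae^{-c_1y_k/2}$. By Lemma \ref{lem:packing} and the symmetry $k\mapsto-k$,
\begin{equation}\label{eq:exc}
\Psi(T)\ll A+\sum_{k\text{ exceptional}}|a_k| .
\end{equation}
Exceptional points satisfy (1), because $At_k\gg T^{-m}$. Divide them into blocks according to the integer $j\ge0$ for which $e^{-j-1}\le At_k<e^{-j}$.

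We claim that the blocks have bounded cardinality. In the $j$th block we have $y_k<2(j+1)/c_1$. Let $k''$ be the difference of two distinct members of this block. Then $|t_{k''}|<H$, so $y_{k''}>1$. Also $y_{k''}\ll\log T$, so $|\theta_{k''}|<\epsilon_2$ for large $T$, and \eqref{eq:aklower} gives
\[
e^{-c_3y_{k''}}\ll A|t_{k''}|<e^{-j}.
\]
Together these show that $y_{k''}\gg j+1$. Thus the points $\sqrt T\theta_k$ of the block lie in a ball of radius $O(\sqrt{j+1})$ and are at mutual distance $\gg\sqrt{j+1}$. This proves the claim.

From each non-empty block keep one point with $|a_k|$ maximal. Then restrict $j$ to the residue class modulo $3$ that makes the largest contribution. The resulting set $S'$ carries a fixed proportion of the sum in \eqref{eq:exc}. Its consecutive values of $t_k$ have ratio at least $e^2$, and $7/8\le\tau_k/t_k\le9/8$, so it satisfies (2). By \eqref{eq:exc}, one of $\{k^*\}$ and $S'$ satisfies (3).
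\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
In view of Proposition \ref{prop:upper}, it remains to bound the first supremum from below. Let $0<\mu\le1/2$ and $K_0\ge1$. These will be chosen later, and the implied constants below do not depend on them. With $S$ as in Lemma \ref{lem:lacunary}, form the Riesz product
\[
R(v)=\prod_{k\in S}\bigl(1+2\mu\cos(\tau_kv+\arg a_k)\bigr)=\sum_\xi R_\xi e^{-i\xi v}.
\]
The frequencies are the sums $\xi=\sum_{k\in S}\varepsilon_k\tau_k$ with $\varepsilon_k\in\{0,\pm1\}$. By lacunarity, different choices of $(\varepsilon_k)$ give frequencies that differ by at least $\min_S\tau_k\ge\kappa$. Consequently
\[
R_0=1,\qquad a_kR_{\tau_k}=\mu|a_k|\quad(k\in\pm S),\qquad|R_\xi|\le\mu^2\quad\text{for all other }\xi .
\]
Moreover $|\xi|\ll H$ and $0\le R\le2^{\#S}\ll H$.

We apply \eqref{eq:test} to the non-negative function $\phi(v)=K_0^{-1}\phi_0(v/K_0)R(v)$. It satisfies $\|\phi\|_2\ll H$ and
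\[
\tilde\phi(\rho_k-h)=\sum_\xi R_\xi\,\tilde\phi_0\bigl(K_0(-\sigma_k+i(\tau_k-\xi))\bigr).
\]
The terms with $|\xi-\tau_k|\ge\kappa/2$ sum to $O(K_0^{-2})$, and there is at most one other term. If $k=0$ or $k\in\pm S$, it is the term $\xi=\tau_k$. For any other $k$ it has $|R_\xi|\le\mu^2$, because the numbers $\tau_k$, $k\in\Lambda_0$, are at mutual distance at least $\kappa$. Therefore $\int\phi=\tilde\phi(0)\ll1$ and, for $k\in\Lambda_*$,
\[
a_k\tilde\phi(\rho_k-h)=
\begin{cases}
|a_k|\bigl(\mu\,\tilde\phi_0(-K_0\sigma_k)+O(K_0^{-2})\bigr)&\text{if }k\in\pm S,\\
O\bigl(|a_k|(\mu^2+K_0^{-2})\bigr)&\text{otherwise.}
\end{cases}
\]

Choose an integer $n_1\ll1$ such that $|t_k|\ge n_1H$ implies $|\tau_k|\ge2\max|\xi|$. We use the last estimate for $|t_k|<n_1H$, a range in which $\sum|a_k|\ll\Psi(T)$ by Lemma \ref{lem:packing}. For $|t_k|\ge n_1H$ we use instead
\[
|\tilde\phi(\rho_k-h)|\ll K_0^{-2}\sum_\xi|\tau_k-\xi|^{-2}\ll K_0^{-2}|t_k|^{-1}.
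\]
By Lemma \ref{lem:packing} again, these $k$ contribute $O(K_0^{-2}/H)$. Altogether,
\[
\int\EE(T+v)\phi(v)\,dv
=2\mu\sum_{k\in S}|a_k|\,\tilde\phi_0(-K_0\sigma_k)
+O\bigl((\mu^2+K_0^{-2})\Psi(T)+He^{-\epsilon T}\bigr).
\]

For $k\in S$ we have $\sigma_k\ll(\log T)/T$. So $\tilde\phi_0(-K_0\sigma_k)\ge1/2$ once $T$ is large in terms of $K_0$, and the first term on the right is then $\gg\mu\Psi(T)$. Fix $\mu$ small, and then fix $K_0$ large. For all large $T$ the integral is at least a positive constant times $\Psi(T)$. Since $\phi\ge0$ is supported in $[0,K_0]$ and $\int\phi\ll1$, we obtain $\sup_{[T,T+K_0]}\EE\gg\Psi(T)$. Replacing $\arg a_k$ by $\arg a_k+\pi$ gives the same bound for $-\EE$.
\end{proof}

In the mean square we have a true asymptotic.

\begin{theorem}\label{thm:mean}
If $W=W(T)\to\infty$ and $W\le T^{1/2}$, then
\[
\frac1W\int_T^{T+W}\EE(u)^2\,du\sim\sum_{k\in\Lambda_*}\frac{|r_k|^2}{|\rho_k|^2}\,e^{-2\sigma_kT},
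\quad\text{as }T\to\infty .
\]
\end{theorem}

\begin{proof}
The right-hand side is $\Sigma^2$, where $\Sigma=(\sum|a_k|^2)^{1/2}\ge A\gg T^{-m}$. We estimate the norm of $\EE(T+v)$ in $L^2[0,W]$. The remainder in Theorem \ref{thm:explicit} has norm $o(\Sigma)$. The coefficients $a_k$ with $\sigma_kT>(m+1)\log T$ have $\ell^2$-norm $O(T^{-m-1})=o(\Sigma)$. By \eqref{eq:bessel}, applied on each unit interval, their terms contribute $o(\Sigma\sqrt W)$.

For the remaining $k$ we have $\sigma_kW\le x_T:=(m+1)T^{-1/2}\log T$. Their sum is
\[
\sum_{n\ge0}\frac{(-v)^n}{n!}\sum_k\sigma_k^na_ke^{i\tau_kv}.
\]
By Theorem \ref{thm:MV}, the term $n=0$ has norm $(1+o(1))\Sigma\sqrt W$ and the $n$th term has norm $O(x_T^n\Sigma\sqrt W/n!)$. Since $x_T\to0$, the result follows.
\end{proof}

\section{Diophantine Approximation}

It remains to compare $\Psi$ with $\Phi$. The following lemma passes between lattice points and rational approximations to $\alpha$.

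\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item For each $k\in\Lambda_*$ there is an integer $q\ge1$ with $q\ll|t_k|$ and $\|q\alpha\|\ll|\theta_k|$.
\item For each integer $q\ge1$ there is a non-zero $k\in2\pi\Z^E$ with $|t_k|\ll q$ and $|\theta_k|\ll\|q\alpha\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix edges with lengths $l_1,\dots,l_d$.

(1) Let $\pi q_1,\dots,\pi q_d$ be the coordinates of $k$ at these edges. The $q_i$ are integers, and $|\pi q_i-t_kl_i|\le|\theta_k|$. Hence $q_1l_i/l_1-q_i=O(|\theta_k|)$. Since $|t_k|l_1\ge l_1/|l|>|\theta_k|$, we have $q_1\ne0$, and we may take $q=|q_1|$.

(2) There are integers $Q\ge1$ and $n_{e,i}$ with $Ql(e)=\sum_in_{e,i}l_i$ for all $e\in E$. Put $q_1=q$, let $(q_2,\dots,q_d)$ be an integer point nearest to $q\alpha$, and set $k(e)=2\pi\sum_in_{e,i}q_i$. Then
\begin{equation}\label{eq:k}
k=\frac{2\pi Qq}{l_1}\,l+O(\|q\alpha\|),
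\end{equation}
which gives both bounds. The coordinate of $k$ at the first chosen edge is $2\pi Qq\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that there is $K_1\ge1$ such that, for large $T$,
\begin{equation}\label{eq:compare}
\Phi(K_1T)\ll\Psi(T)\ll\Phi(T/K_1).
\end{equation}
If $K_1$ is large enough, Lemma \ref{lem:dictionary}(1) gives
\[
|t_k|^{-1}e^{-c_1y_k/2}\ll\Phi(T/K_1)\qquad(k\in\Lambda_*).
\]
Hence $1/H\ll\Phi(T/K_1)$ and, by \eqref{eq:akupper}, $|a_k|\ll\Phi(T/K_1)e^{-c_1y_k/2}$. Lemma \ref{lem:packing} now gives the upper bound in \eqref{eq:compare}.

For the lower bound, let $q\ge1$ and take $k$ as in Lemma \ref{lem:dictionary}(2). If $|\theta_k|<\epsilon_2$ and $K_1$ is large enough, then \eqref{eq:aklower} gives
\[
q^{-1}e^{-K_1T\|q\alpha\|^2}\ll A\ll\Psi(T).
\]
Otherwise $\|q\alpha\|\gg1$. The left-hand side is then exponentially small in $T$, whereas $\Psi(T)\gg T^{-m}$. This proves \eqref{eq:compare}.

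Since $\EE_\CC(T)=\EE(T/2)$ and $\Phi$ is non-increasing, the theorem follows from \eqref{eq:compare} and Theorem \ref{thm:exact} on taking $K$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $d=1$ then $\Phi\equiv1$, so $\limsup\EE_\CC>0>\liminf\EE_\CC$. If $d\ge2$ then $\|q\alpha\|>0$ for every $q$, so $\Phi(T)\to0$.

Suppose that $d\ge2$, and let $f(T)=T^{-\delta}\log^b(2+T)$ with $\delta>0$ and $b\ge0$. By Theorem \ref{thm:main}, $\EE_\CC=O(f)$ if and only if $\Phi=O(f)$. We claim that this is equivalent to
\begin{equation}\label{eq:criterion}
1/q\ll f(\|q\alpha\|^{-2})\qquad(q\ge1).
\end{equation}
Put $U=\|q\alpha\|^{-2}$, which is bounded below. Since $\Phi(U)\ge e^{-1}/q$, the condition is necessary. Conversely, $f(U)\ll(1+T/U)^\delta f(T)$ for $T\ge1$, so \eqref{eq:criterion} gives
\[
q^{-1}e^{-T/U}\ll(1+T/U)^\delta e^{-T/U}f(T)\ll f(T).
\]
This proves the claim.

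Taking $b=0$ gives (1), and with it the second statement of (2). Part (3) follows from (1) and Schmidt's theorem. By Dirichlet's theorem, for each $T\ge1$ there is $q\le T^{(d-1)/2}$ with $\|q\alpha\|\ll T^{-1/2}$. Thus $\Phi(T)\gg T^{-(d-1)/2}$, which completes (2).

For (4), note that $d=m$ for almost every $l$, and that the preimage of a null set under $l\mapsto\alpha$ is null. With $\delta=(d-1)/2$, condition \eqref{eq:criterion} is equivalent to
\[
\inf_{q\ge1}\,q\,\|q\alpha\|^{d-1}\log^b(2q)>0 .
\]
Indeed, only those $q$ with $q\|q\alpha\|^{d-1}\le1$ matter, and for these either condition forces $\log(2+\|q\alpha\|^{-2})\asymp\log2q$. By Khintchine's theorem, the displayed condition holds for almost every $\alpha$ when $b>1$, and fails for almost every $\alpha$ when $b=1$. Monotonicity in $b$ finishes the proof.
\end{proof}

\begin{remark}
The hypothesis of \cite{KS} is that two closed geodesics satisfy $|q\,l(\gamma)/l(\gamma')-p|\ge cq^{-\nu}$ for all integers $p$ and $q\ge1$. Under this hypothesis one may take $\delta=1/(2\nu)$. To see this, suppose that $\|q\alpha\|$ is small and let $k$ be as in \eqref{eq:k}. The integers $n=k(\gamma)/2\pi$ and $n'=k(\gamma')/2\pi$ satisfy $n'\asymp q$ and $|n'l(\gamma)/l(\gamma')-n|\ll\|q\alpha\|$. So $\|q\alpha\|\gg q^{-\nu}$, and Corollary \ref{cor:main}(1) applies. Since $\nu\ge1$, a single pair of closed geodesics never yields more than $\delta=1/2$ in this way. The larger exponents in Corollary \ref{cor:main} come from using all the edge lengths at once.
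\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} A. Baumgartner and M. Pollicott, \emph{Orbital counting in conjugacy classes}, arXiv:2605.06381 (2026).

\bibitem{Bo} S. G. Bobkov, \emph{Central limit theorem and Diophantine approximations}, J. Theoret. Probab. 31 (2018).

\bibitem{BPP} A. Broise-Alamichel, J. Parkkonen and F. Paulin, \emph{Equidistribution and counting under equilibrium states in negative curvature and trees}, Progress in Mathematics 329, Birkh\"auser, 2019.

\bibitem{DF} D. Dolgopyat and K. Fernando, \emph{An error term in the central limit theorem for sums of discrete random variables}, Int. Math. Res. Not. (2023).

\bibitem{Do} F. Douma, \emph{A lattice point problem on the regular tree}, Discrete Math. 311 (2011).

\bibitem{DI} M. Drmota and M. Infusino, \emph{On the discrepancy of some generalized Kakutani's sequences of partitions}, Unif. Distrib. Theory 7 (2012).

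\bibitem{FRV} P. Flajolet, M. Roux and B. Vall\'ee, \emph{Digital trees and memoryless sources: from arithmetics to analysis}, Proceedings of AofA'10, Discrete Math. Theor. Comput. Sci. Proc. (2010).

\bibitem{Hu} H. Huber, \emph{\"Uber eine neue Klasse automorpher Funktionen und ein Gitterpunktproblem in der hyperbolischen Ebene}, Comment. Math. Helv. 30 (1956).

\bibitem{KS} G. Kenison and R. Sharp, \emph{Orbit counting in conjugacy classes for free groups acting on trees}, J. Topol. Anal. 9 (2017); arXiv:1502.02591.

\bibitem{LvF} M. L. Lapidus and M. van Frankenhuysen, \emph{A prime orbit theorem for self-similar flows and Diophantine approximation}, Contemp. Math. 290 (2001); arXiv:math/0111067.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974).

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{On the hyperbolic orbital counting problem in conjugacy classes}, Math. Z. 279 (2015).

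\bibitem{Sch} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Mathematics 785, Springer, 1980.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, Vol.~I, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
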